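# Resampling one site: a short proof of the absence of absolutely continuous spectrum for critical long-range random operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ammari and Qiu proved that one-dimensional Laurent operators with critically decaying hopping and weak multiplicative disorder have no absolutely continuous spectrum. We give a short proof that uses no spectral gaps, Floquet theory or scattering theory. Resampling one distant random variable shows that the Green function tends to zero in probability, and conservation of current then forces its imaginary part to vanish. The proof needs no monotonicity of the symbol and no density for the disorder.

## 1. Introduction

Let $C$ be a bounded self-adjoint operator on $\ell^2(\mathbb Z)$ with matrix $C_{mn}=c_{n-m}$, and write $\Delta c_n=c_{n+1}-c_n$. The main theorem of [1] is the following.

**Theorem A** (Ammari–Qiu [1, Theorem 2.4]). *Assume:*

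- *(A1) For some $\beta>1$ and $M>0$, and for $j=0,1,2$,*
$$|\Delta^jc_n|\le M(1+|n|)^{-j-1}\log^{-\beta}(e+|n|).$$
- *(A2) The symbol $\sum_n c_ne^{-in\kappa}$ is continuous, real and even, and it is $C^2$ and strictly monotone on $(0,\pi)$.*
- *(A3) The variables $\omega_n$ are i.i.d., with a bounded density whose support is compact and contains $0$ in its interior.*

*Let $V=\operatorname{diag}(1+\epsilon\omega_n)$. There is $\epsilon_0>0$ such that, for $0<\epsilon<\epsilon_0$, the operator $VCV$ almost surely has no absolutely continuous spectrum.*

### Previous work

The proof in [1] follows the barrier method of Simon and Spencer [3]. Jakšić and Molchanov [2] had extended that method to additive disorder with hopping decaying faster than $|n|^{-4}$. The proof in [1] has five parts:

1. The sparse-gap theorem [2, Theorem 4.1] is imported to build a periodic configuration with a gap at a given energy.
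2. Cutting the chain is shown to be a trace-class perturbation.
3. The periodic configuration is shown to recur in almost every sample.
4. The Helffer–Sjöstrand formula gives cuts across which a smooth function of the operator has small trace norm.
5. A block decomposition, the Kato–Rosenblum theorem and a spectral mapping argument finish the proof.

I know of no other proof of Theorem A. Jiang and Shi [4] have since proved pure point spectrum for hopping $|n|^{-r}$, $r>3/2$, with additive uniform disorder of any strength. They also use the sparse-gap theorem. Other recent results treat strong additive disorder [5] or exponentially decaying capacitance operators in dimensions two and three [6]. None of these contains Theorem A.

### What is new

Let $P_n$ be the orthogonal projection onto the sites $m\ge n$.

**Theorem 1.** *Let $C$ be a bounded operator with matrix $c_{n-m}$, where $c_n=c_{-n}\in\mathbb R$, and suppose that $K=[P_0,C]$ is trace class. Let $v_n$ be non-constant i.i.d. random variables with values in $[a,b]\subset(0,\infty)$, and let $V=\operatorname{diag}(v_n)$. Then $VCV$ almost surely has no absolutely continuous spectrum.*

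Of the five parts above we keep only the elementary second one, which we reprove in Section 3 to deduce Theorem A. The other four are replaced by the following argument.

The diagonal Green function $G_{00}(E+i0)$ is a measurable function of the disorder, so it barely depends on a distant variable $v_n$. By the resolvent identity, its dependence on $v_n$ is proportional to $G_{n0}^2$. Hence $G_{n0}\to0$ in probability. But $\operatorname{Im}G_{00}$ equals the current leaving any interval around the origin, so it must be zero.

Beyond basic operator theory and measure theory, we use only the following classical fact (see [8, Appendix B]).

**Fatou's theorem.** *If $\mu$ is a finite complex measure on $\mathbb R$, then $\int (x-E-i\eta)^{-1}d\mu(x)$ has a finite limit as $\eta\downarrow0$ for almost every $E$. If $\mu\ge0$, the imaginary part of the limit is $\pi$ times the density of the absolutely continuous part of $\mu$.*

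The individual tools are familiar. Rank-one identities and the interpretation of $\operatorname{Im}G$ as a current are standard [7, 8]. Lemma 3 below is an elementary smoothness estimate in the spirit of Kato [9]. Becker and Oltman [10] use resampling and approximation by finitely many coordinates to prove delocalization on a hyperbolic lattice. To my knowledge, the argument given here and Theorem 1 are new.

## 2. Proof of Theorem 1

Inner products are linear in the second argument. We write $\delta_n$ for the standard basis, $\Pi_n=|\delta_n\rangle\langle\delta_n|$, and $\|\cdot\|_1$ for the trace norm.

Let $W=V^{-2}=\operatorname{diag}(w_n)$. For $z=E+i\eta$ with $\eta>0$, put
$$
G(z)=(C-zW)^{-1}=V(VCV-z)^{-1}V,\qquad G_{mn}=\langle\delta_m,G\delta_n\rangle .
$$
The matrix $C-zW$ is symmetric, so $G_{mn}=G_{nm}$.

Each $G_{mn}$ is jointly continuous in $z$ and $v\in[a,b]^{\mathbb Z}$. By the theorems of Fatou and Fubini, the finite limits $G_{mn}(E)=G_{mn}(E+i0)$ exist for almost every $(E,v)$ and are measurable. It suffices to prove that
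$$
\operatorname{Im}G_{00}(E)=0\quad\text{for almost every }(E,v). \tag{1}
$$
Indeed, (1) says that the spectral measure of $VCV$ at $\delta_0$ is almost surely singular. By stationarity the same holds at every $\delta_n$, and these vectors form a basis.

### Step 1. The Green function tends to zero

**Lemma 2.** *For almost every $E$, $G_{n0}(E)\to0$ in probability as $|n|\to\infty$.*

*Proof.* Fix $E\ne0$ at which the boundary values exist almost surely. Let $v'$ be obtained from $v$ by replacing $v_n$ with an independent copy, and use primes for the corresponding objects. Then $v'$ has the same law as $v$.

Like any measurable function of $v$, the variable $G_{00}(E)$ can be approximated in probability by functions of finitely many coordinates. Each such function takes the same value at $v$ and $v'$ once $|n|$ is large. Therefore
$$
G_{00}(E)-G'_{00}(E)\to0\quad\text{in probability as }|n|\to\infty. \tag{2}
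$$

The resolvent identity reads $G-G'=\lambda G\Pi_nG'$, with $\lambda=z(w_n-w_n')$. Its $(0,0)$ and $(n,0)$ entries give
$$
G_{00}-G'_{00}=\lambda G_{0n}G'_{n0},\qquad G_{n0}=(1+\lambda G_{nn})G'_{n0}.
$$
Since $G_{0n}=G_{n0}$, it follows that $\lambda G_{n0}^2=(1+\lambda G_{nn})(G_{00}-G_{00}')$. Let $\eta\downarrow0$. On the event $A_n=\{v_n'\ne v_n\}$ we have $\lambda\neq0$, so at the energy $E$,
$$
\mathbf 1_{A_n}G_{n0}^2=Y_n\,(G_{00}-G'_{00}),
$$
where $Y_n=\lambda^{-1}+G_{nn}$ on $A_n$ and $Y_n=0$ otherwise.

The variable $Y_n$ is almost surely finite, and by stationarity its law does not depend on $n$. So (2) implies that $\mathbf 1_{A_n}G_{n0}\to0$ in probability. Finally, $\mathbb P(A_n\mid v)\ge p$, where $p=1-\max_x\mathbb P(v_0=x)>0$. Thus, for every $\gamma>0$,
$$
p\,\mathbb P(|G_{n0}|>\gamma)\le\mathbb P(\mathbf 1_{A_n}|G_{n0}|>\gamma)\to0. \qquad\blacksquare
$$

### Step 2. A deterministic bound

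This step serves only to control the long hops. Since $\operatorname{Im}G_{00}\ge0$, we have $|1-iG_{00}|\ge1+\operatorname{Im}G_{00}\ge1$. Put
$$
u(z)=\frac{G(z)\delta_0}{1-iG_{00}(z)} .
$$

**Lemma 3.** *For every trace-class operator $T$ and every $\eta>0$,*
$$
\int_{\mathbb R}|\langle u,Tu\rangle|\,dE\le\pi b^2\|T\|_1,\qquad u=u(E+i\eta).
$$

*Proof.* The operator $C-i\Pi_0-zW$ has imaginary part $-(\Pi_0+\eta W)\le-\eta b^{-2}$, so it has a bounded inverse $R(z)$. It maps $G\delta_0$ to $(1-iG_{00})\delta_0$, so $u=R\delta_0$. Hence
$$
\operatorname{Im}R=R(\Pi_0+\eta W)R^*\ \ge\ R\Pi_0R^*=|u\rangle\langle u| .
$$
The function $R(z)+z^{-1}V^2$ is analytic in the upper half-plane and is $O(|z|^{-2})$ at infinity. Its integral over the line $\operatorname{Im}z=\eta$ therefore vanishes. For a unit vector $\psi$ this gives
$$
\int|\langle\psi,u\rangle|^2dE\le\int\operatorname{Im}\langle\psi,R\psi\rangle\,dE
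=\|V\psi\|^2\int\frac{\eta\,dE}{E^2+\eta^2}\le\pi b^2 .
$$
Now write $T=\sum_ks_k|\varphi_k\rangle\langle\psi_k|$ with unit vectors $\varphi_k,\psi_k$, with $s_k\ge0$ and $\sum_k s_k=\|T\|_1$. Apply the Cauchy–Schwarz inequality to each term. $\blacksquare$

### Step 3. Conservation of current

For $N\ge1$, let $Q=P_{-N}-P_N$ be the projection onto $\{-N,\dots,N-1\}$. The vector $g=G\delta_0$ solves $(C-zW)g=\delta_0$. Pair this equation with $Qg$ and take imaginary parts:
$$
\operatorname{Im}G_{00}=\eta\langle g,QWg\rangle+\tfrac i2\langle g,[Q,C]g\rangle. \tag{3}
$$

Fix $\gamma>0$. Since $K$ is trace class, there is $L$ such that $\|K-\chi K\chi\|_1\le\gamma$, where $\chi$ is the projection onto $\{-L,\dots,L\}$. The commutator $[Q,C]$ is the difference of the translates of $K$ by $-N$ and by $N$. Let $F_N$ be the same difference for $\chi K\chi$. Then
$$
[Q,C]=F_N+T_N,\qquad \|F_N\|\le2\|K\|,\qquad\|T_N\|_1\le2\gamma .
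$$
The matrix of $F_N$ is supported in $B_N\times B_N$, where $B_N$ is the set of at most $4L+2$ sites within distance $L$ of $\pm N$.

Put $\rho=\operatorname{Im}G_{00}/|1-iG_{00}|^2$, so that $0\le\rho\le1$. Dividing (3) by $|1-iG_{00}|^2\ge1$ gives
$$
\rho(z)\le\min\Big\{1,\ \eta\sum_{|m|\le N}w_m|G_{m0}|^2+\|K\|\sum_{m\in B_N}|G_{m0}|^2\Big\}+\tfrac12|\langle u,T_Nu\rangle| .
$$
Integrate over $E$ in a bounded interval $I$, take expectations, and bound the last term by Lemma 3. Then let $\eta\downarrow0$. By bounded convergence,
$$
\mathbb E\int_I\rho(E+i0)\,dE\le\int_I\mathbb E\min\Big\{1,\ \|K\|\sum_{m\in B_N}|G_{m0}(E)|^2\Big\}\,dE+\pi b^2\gamma .
$$
As $N\to\infty$, the integral on the right tends to zero by Lemma 2 and bounded convergence. Since $\gamma$ and $I$ are arbitrary, $\rho(E+i0)=0$ for almost every $(E,v)$. This is (1), and Theorem 1 is proved. $\blacksquare$

## 3. Proof of Theorem A

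It remains to check the trace-class hypothesis. As in [1, Lemma 3.3], we sum by parts twice.

**Lemma 4.** *If $\sum_{n\ge1}n^2|\Delta^2c_n|<\infty$, then $K=[P_0,C]$ is trace class.*

*Proof.* We have $K=\Gamma^*-\Gamma$ with $\Gamma=(1-P_0)CP_0$. Since $C$ is bounded, $c_n\to0$. Telescoping twice gives, for $j,k\ge0$,
$$
\langle\delta_{-1-j},\Gamma\delta_k\rangle=c_{j+k+1}=\sum_{r\ge j}\sum_{s\ge k}\Delta^2c_{r+s+1}.
$$
In other words,
$$
\Gamma=\sum_{r,s\ge0}\Delta^2c_{r+s+1}\,\big|\mathbf 1_{[-1-r,-1]}\big\rangle\big\langle\mathbf 1_{[0,s]}\big| .
$$
There are $n$ pairs with $r+s+1=n$. For each of them the rank-one operator has trace norm $\sqrt{(r+1)(s+1)}\le n$. Hence $\|\Gamma\|_1\le\sum_{n\ge1} n^2|\Delta^2c_n|$. $\blacksquare$

Now assume (A1)–(A3).

- The symbol is real and even, so $c_n=c_{-n}\in\mathbb R$.
- By (A1), $n^2|\Delta^2c_n|\le M(1+n)^{-1}\log^{-\beta}(e+n)$ for $n\geq 1$. This is summable, so Lemma 4 applies.
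- Choose $\epsilon_0>0$ with $|\omega_0|\le1/\epsilon_0$ almost surely. For $0<\epsilon<\epsilon_0$, the variables $v_n=1+\epsilon\omega_n$ are i.i.d., non-constant, and lie in $[1-\epsilon/\epsilon_0,\,1+\epsilon/\epsilon_0]$.

Theorem 1 therefore gives Theorem A. $\blacksquare$

## 4. Further consequences

This section is not used above.

**Resonators of arbitrary shape.** Consider a periodic chain in $\mathbb R^3$ with one connected resonator of class $C^{2,\alpha}$ per cell. Ammari and Qiu show that its capacitance coefficients are real, even, and satisfy (A1) with $\beta=2$ [1, Section 4.1 and Proposition 4.5]. They exclude absolutely continuous spectrum in a low-energy window, and at all energies if the resonator is reflection symmetric. They leave the general case open [1, Section 5]. With their coefficient estimate, Theorem 1 and Lemma 4 exclude it at all energies without any symmetry.

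**Matrix-valued symbols.** Theorem 1 also holds if the bounded real symmetric operator $C$ commutes only with translation by $d$ sites, with $[P_0,C]$ still trace class. In Lemma 2 the variables $Y_n$ then have at most $d$ different laws, which is enough. In Step 3 one takes $N$ divisible by $d$. This treats $\delta_0$, and applying the result to the translates of $C$ treats every $\delta_n$. For real kernels, this gives the extension proposed in [1, Remark 3.2].

**Additive disorder.** Let $C$ be as in Theorem 1, and let $\xi_n$ be bounded, real, non-constant and i.i.d. Bernoulli variables are allowed. The same proof shows that $C+\operatorname{diag}(\xi_n)$ almost surely has no absolutely continuous spectrum. Take $V=W=1$, replace $C$ by $C+\operatorname{diag}(\xi_n)$, and use $\lambda=\xi_n'-\xi_n$ in Lemma 2. The diagonal term commutes with $Q$, so (3) is unchanged.

Like [1], this paper does not decide whether the spectrum is pure point.
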